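# A short proof of the structure theorems for socle deformed weighted surface algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Białkowski, Erdmann, Hajduk, Skowroński and Yamagata proved that socle deformed weighted surface algebras are symmetric, tame and periodic of period 4. They showed that these are the only symmetric socle deformations of weighted surface algebras, and determined which deformations are trivial. We give short proofs of all three theorems, virtual arrows included, starting from the defining relations.

## 1. Introduction

### The algebras

Let $K$ be algebraically closed. Let $Q$ be a finite connected quiver with at least two vertices, with two arrows starting and two ending at each vertex. Write $\bar a$ for the other arrow with the same source as $a$. Let $f$ be a permutation of the arrows with $s(fa)=t(a)$ and $f^3=1$, and put $ga=\overline{fa}$. An arrow fixed by $f$ is a *border loop*.

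Let $n_a$ be the size of the $g$-orbit of $a$. Fix integers $m_a\ge1$ and scalars $c_a\in K^*$, both constant on $g$-orbits, and put $q_a=m_an_a$. Call $a$ *virtual* if $q_a=2$. As in [B], we assume that all $q_a\ge2$, that $q_{\bar a}\ge3$ if $a$ is virtual, and that $q_{\bar a}\ge4$ if $a$ is a virtual loop.

Call $a$ *critical* if $m_a=1$, $n_a=3$ and $fga$ is virtual. Call $a$ *ordinary* if it is neither virtual nor critical. Define the paths
$$T_a=fa\cdot f^2a,\qquad P_a=ga\cdot g^2a\cdots g^{q_a-1}a,\qquad B_a=aP_a .$$
Choose $b_a\in K$ for each border loop $a$, and put $b_a=0$ for the other arrows. The *socle deformed weighted surface algebra* $\Lambda(b)=KQ/I$ is defined by the relations

- **(R1)** $T_a=c_aP_a+b_aP_aa$ for every arrow $a$;
- **(R2)** $T_au=0=uT_a$ for every ordinary arrow $a$ and every arrow $u\ne a$.

This is [B, Definition 2.1], with each relation indexed by the third arrow of its triangle. The algebras $\Lambda(0)$ are the *weighted surface algebras*.

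There is only one pair $(Q,f)$ with two vertices. It has loops $D$ at $1$ and $\eta$ at $2$, and arrows $\beta:1\to2$, $\gamma:2\to1$, with $f=(D)(\beta\,\eta\,\gamma)$ and $g=(D\,\beta\,\gamma)(\eta)$. If $m_D=1$, then $t=m_\eta\ge3$ and (R1) reads
$$D^2=c\beta\gamma+b\beta\gamma D,\quad \beta\eta=cD\beta,\quad \eta\gamma=c\gamma D,\quad \gamma\beta=d\eta^{t-1}. \tag{1}$$
For $t=3$ we call this a *disc algebra*. It is *singular* if $c^3d=1$, a case excluded throughout [B].

### The theorems

The following are Theorems 1.1–1.3 of [B].

**Theorem A.** *Suppose $Q$ has a border loop and $\Lambda=\Lambda(b)$ is not a singular disc algebra. Then:*

1. *$\Lambda$ is finite-dimensional and symmetric.*
2. *$\Lambda$ is socle equivalent to $\Lambda(0)$, and isomorphic to it if $\operatorname{char}K\neq2$.*
3. *$\Lambda$ is tame.*
4. *$\Lambda$ is periodic of period $4$ as a bimodule.*

Here two self-injective algebras are *socle equivalent* if their quotients by their socles are isomorphic.

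**Theorem B.** *Let $A$ be a basic indecomposable symmetric algebra that is socle equivalent to $\Lambda(0)$. Then $A\cong\Lambda(b)$ for some $b$. In particular, $A\cong\Lambda(0)$ if there are no border loops.*

**Theorem C.** *In Theorem A, suppose $\operatorname{char}K=2$ and $b\ne0$. Then $\Lambda$ is isomorphic to some weighted surface algebra if and only if it has the form (1) with $t$ even. These are exactly the algebras $Q(2\mathcal B)_3^t(b')$ with $t$ even and $b'\neq0$.*

### Previous work and what is new

The only proof I know in this generality is that of [B]. It takes symmetry, tameness and most of its syzygy computations from [ES1, ES2]. It obtains periodicity by resolving the simple modules case by case and then constructing four bimodule differentials. It proves Theorem C by reduction to five families of small algebras, each with its own isomorphism computation.

When there are no virtual arrows, Ladkani [L] gives a more conceptual approach. He presents such algebras by a hyperpotential, degenerates them to Brauer graph algebras, and obtains $\Omega^4\cong\mathrm{id}$ on the stable category from 2-Calabi–Yau categories. The sum $1/q_a+1/q_{fa}+1/q_{f^2a}$ used below appears in his work. Eisele [E] also uses completed presentations.

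The new ingredients here are the following.

- An explicit trace on $KQ$ (Lemma 3) and a positive grading of the arrows (Lemma 4), both valid with virtual arrows. Together they give the basis, symmetry, tameness and a presentation by a hyperpotential. Periodicity then follows by duality, without resolving any simple module.
- One argument with squares, which replaces the reductions to small algebras in Theorem C and leaves only two short special cases.

The duality argument is the bimodule form of one used by Herschend and Iyama [HI, §3.1]. Using squares modulo commutators is Külshammer's idea; see [HS, Z] for related applications. The proof of Theorem B follows the outline of [B, §4]. Two short computations in §7 are adapted from [B, Lemma 6.1 and Proposition 9.2].

Apart from textbook facts, we use only the following results.

- **(E1)** The standard exact sequence (3) in §5 [BK].
- **(E2)** Special biserial algebras are tame [WW], and an algebra that degenerates to a tame algebra is tame [G].
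- **(E3)** The 12-dimensional algebra (1) with $t=3$, $b=0$, $c=1$, $d\ne0,1$ is tame, being of tubular type. See [BS]; it is $\Lambda_3'(d)$ in [HS, §3].

## 2. Combinatorics

We use freely that $gf^2a=\bar a$. Since $Q$ is connected, $f$ and $g$ together act transitively on the arrows, and no vertex carries two loops.

A border loop $D$ has $gD=\bar D$, so $n_D\ge3$. If its $g$-orbit is $(D\,\beta\,\gamma)$, then $f^2\beta=\gamma$. In that case $f\beta$ is a loop and $Q$ has two vertices.

For a virtual arrow $\xi$, put $\eta=g\xi$, which may equal $\xi$. Write their $f$-orbits as $(\xi\,\delta\,\alpha)$ and $(\eta\,\beta\,\nu)$. Then
$$g\alpha=\beta=\bar\xi,\qquad g\nu=\delta=\bar\eta .$$
In particular, $\alpha,\beta,\nu,\delta$ are not virtual.

**Lemma 1.**

(a) *Suppose $q_\beta=3$. Then $\varepsilon=g\beta$ is critical, and every critical arrow arises in this way. Write its $f$-orbit as $(\varepsilon\,\kappa\,\mu)$. Then $g$ sends $\mu\mapsto\nu\mapsto\delta\mapsto\kappa$, and $n_\xi=2$, $n_\mu\ge5$. If $q_\mu=5$, then $Q$ has ten arrows and*
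$$f=(\xi\,\delta\,\alpha)(\eta\,\beta\,\nu)(\varepsilon\,\kappa\,\mu)(D),\qquad g=(\xi\,\eta)(\alpha\,\beta\,\varepsilon)(\mu\,\nu\,\delta\,\kappa\,D).$$
*We call this last case **type $(2,3,5)$**.*

(b) *If $a$ is not ordinary, then $q_{fa},q_{f^2a}>q_a$. Hence each $f$-orbit contains at most one non-ordinary arrow, and border loops are ordinary. If $a$ is any loop, then $fa$ and $f^2a$ are ordinary.*

(c) *If $a$ and $\bar a$ are parallel, then $q_a\ge4$, the path $P_a\bar a$ ends in $T_{ga}$, and $\bar aP_a$ begins with $T_{g^{-1}a}$.*

*Proof.* (a) Since $q_{\bar\xi}=3$, the arrow $\xi$ is not a loop, so $n_\xi=2$. Also $\alpha\ne\beta$, because $\eta$ is virtual and $\delta$ is not. So $(\alpha\,\beta\,\varepsilon)$ is a $g$-orbit of size 3, and $fg\varepsilon=\xi$. Conversely, for a critical $\varepsilon$ take $\xi=fg\varepsilon$.

Next, $g\mu=\bar\varepsilon=\nu$ and $g\delta=\bar\alpha=\kappa$. If $\kappa=\mu$, then $\varepsilon=\mu$, so $\alpha=\nu$ and $\xi=\eta$, which is false. Also $g\kappa\ne f\kappa=\mu$. Thus $n_\mu$ divides neither 3 nor 4.

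If $q_\mu=5$, then $D=g\kappa$ is a loop with $gD=\mu$, so $fD=D$. The ten arrows are closed under $f$ and $g$, so there are no others.

(b) The inequality has been shown above for both virtual and critical arrows. If $a$ is a loop with $fa\neq a$, then $fa=\bar a=gf^2a$, so $q_{fa}=q_{f^2a}$.

(c) Here $ga=f\bar a$, so $P_a$ begins with $f\bar a$ and ends with $g^{-1}a=f^2\bar a$. Length 1 would give two loops at one vertex. Length 2 would give $g(f\bar a)=f(f\bar a)$. Both are impossible. ∎

## 3. The socle and the trace

In this section $\Lambda=\Lambda(b)$ is arbitrary, and $Q$ need not have a border loop. Let $J$ be the ideal of $\Lambda$ generated by the arrows. By the relations, the virtual arrows lie in $J^2$ and the other arrows form a basis of $J/J^2$.

Consecutive arrows $u,v$ form an *$f$-step* if $v=fu$, and a *$g$-step* if $v=gu$. The $f$-steps are exactly the paths $T_a$. A *$g$-path* is a path with no $f$-step.

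If $a$ is not a border loop, apply (R1) to either end of $a\cdot fa\cdot f^2a$. This gives
$$c_aB_a=aT_a=c_{\bar a}B_{\bar a}. \tag{2}$$
For a border loop $D$, put $\lambda_D=b_D/c_D$. By (R2) we have $P_DD^2=0$, so $D^3=c_DP_DD$ and $D^4=0$. Hence (R1) can be written as
$$D^2-\lambda_DD^3=c_DP_D .$$
Multiplying by $D$ on either side shows that (2) holds for $D$ too.

Let $\omega_i$ be the common value in (2), where $i=s(a)$, and let $S=\sum_iK\omega_i$.

**Lemma 2.** *We have $SJ=JS=0$ and $JT_aJ\subseteq S$ for every arrow $a$. The ideal $J$ is nilpotent.*

*Proof.* For $a:i\to j$ we have $\omega_ia=aT_aa=a\omega_j$. This element is a multiple of $B_{\bar a}a$, which vanishes by (R2) if $fa$ is ordinary. It is also a multiple of $aB_{fa}$, which vanishes if $f^2a$ is ordinary. By Lemma 1(b), one of these applies.

Now let $uT_av$ be a path, with $u,v$ arrows. It vanishes if $u=a$, if $v=a$, or if $a$ is ordinary. The remaining cases are
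$$\nu T_\xi\beta=c_\xi\,\nu T_\nu\in S,\qquad \delta T_\varepsilon\nu=c_\varepsilon T_\xi T_\eta=c_\varepsilon c_\xi\,\eta T_\eta\in S .$$
Finally, every sufficiently long path properly contains some $uT_av$ or some $B_a$, and so vanishes. ∎

The *pattern* of a closed path is its cyclic sequence of steps, including the step from the last arrow to the first. Define a linear form $\tau$ on $KQ$ by the following values on these closed paths and their rotations, and by zero on all other paths.

| Type | Path | Pattern | Value of $\tau$ |
|---|---|---|---|
| I | $aP_a$ | $g\cdots g$ | $c_a^{-1}$ |
| II | $aT_a$ | $fff$ | $1$ |
| III | $T_\xi T_\eta=\delta\alpha\beta\nu$, for $\xi$ virtual | $fgfg$ | $c_\xi$ |
| IV | $T_\varepsilon\nu\delta=\kappa\mu\nu\delta$, for $\varepsilon$ critical | $fggg$ | $c_\varepsilon c_\xi$ |
| V | $D^2$, for $D$ a border loop | $ff$ | $c_D\tau(P_D)+\lambda_D$ |

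The five patterns are distinct and $P_D$ is not of type V, so $\tau$ is well defined. It is a trace: $\tau(xy)=\tau(yx)$.

**Lemma 3.** *The trace $\tau$ vanishes on $I$. Thus it is a trace on $\Lambda$ with $\tau(\omega_i)=1$. For a border loop $D$ we have $\tau(P_D)=0$, except in type $(2,3,5)$.*

*Proof.* An $f$-step is adjacent to a $g$-step only in types III and IV, and there it is $T_a$ with $a$ not ordinary. So $\tau$ kills the ideal generated by (R2).

For (R1) we must show that, for every path $p$,
$$\tau(T_ap)=c_a\tau(P_ap)+b_a\tau(P_aap).$$
The path $T_ap$ appears in the table exactly in these cases:

1. $p=a$;
2. $a=\xi$ is virtual and $p=T_\eta$;
3. $a=\varepsilon$ is critical and $p=\nu\delta$;
4. $a$ is a border loop and $p$ is trivial.

Suppose instead that $P_ap$ appears in the table.

- In type I we have case 1.
- In type II the path $P_a$ has length 1, which gives case 2.
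- In type III no arrow is virtual, so $P_a$ is $\alpha\beta$ or $\nu\delta$. Up to exchanging $\xi$ and $\eta$, this is case 3.
- In type IV every arrow has $q\ge5$. So $P_a=\mu\nu\delta\kappa$ and $q_a=5$. This is case 4, in type $(2,3,5)$.
- Type V is impossible, since border loops are not virtual.

In cases 1–3 the table gives $\tau(T_ap)=c_a\tau(P_ap)$. By the second list, the term $b_a\tau(P_aap)$ can be nonzero only in case 4. There the required identity is the definition of $\tau(D^2)$. ∎

## 4. A grading, a basis and a presentation

In this section $Q$ has a border loop $D$.

**Lemma 4.** *Unless $\Lambda$ is a disc algebra, the arrows can be given positive rational degrees $w$, extended additively to paths, such that $w(B_a)=1$ and $w(aT_a)<1$ for all $a$. In particular, $w(T_a)<w(P_a)$.*

*Proof.* In type $(2,3,5)$, give degree $\frac12$ to $\xi,\eta$, degree $\frac13$ to $\alpha,\beta,\varepsilon$, degree $\frac14$ to $\kappa,\mu,D$, and degree $\frac18$ to $\nu,\delta$.

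Otherwise start with $w(a)=1/q_a$. By Lemma 1, the sorted triple $(q_a,q_{fa},q_{f^2a})$ is termwise at least one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Hence $w(aT_a)\le1$.

Some inequality is strict. If $q_D>3$, take $a=D$. If $q_D=3$, then $\Lambda$ has the form (1) with $t>3$, and we take the other $f$-orbit.

If not all inequalities are strict, transitivity gives an arrow $a$ with equality at $a$ and strict inequality at $ga$. Transfer a small amount of degree from $a$ to $ga$. This preserves the degrees of the paths $B_u$ and increases the number of strict inequalities. Repeat until all are strict. ∎

For a disc algebra, give every arrow degree $\frac13$.

Let $\mathcal B$ consist of the $e_i$, the nontrivial proper initial subpaths of all the $B_a$, and one chosen $B_a$ at each vertex. Let $R$ be the arrow ideal of $KQ$. Put
$$\rho_a=T_a-c_aP_a-\lambda_aa^3,$$
where $\lambda_a=0$ unless $a$ is a border loop. By §3, $\rho_a\in I$.

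**Proposition 5.** *The set $\mathcal B$ is a basis of $\Lambda$, and the form $\tau(xy)$ is nondegenerate. Thus $\Lambda$ is symmetric with socle $S$, and $\dim e_{s(a)}\Lambda=q_a+q_{\bar a}$. Unless $\Lambda$ is a singular disc algebra,*
$$I=(\rho_a: a\in Q_1)+R^N\quad\text{for all large }N .$$

*Proof. Independence.* For $u\in\mathcal B$, let $u^*\in\mathcal B$ be the unique element for which $uu^*$ has type I. Then $w(u^*)=1-w(u)$.

A product of two $g$-paths cannot have type II. Paths of types III, IV and V have degree less than 1. Indeed, replacing $T_\varepsilon$ by $P_\varepsilon$ turns IV into III, replacing $T_\xi$ by $P_\xi$ turns III into II, and $w(D^2)<w(D^3)\le1$.

So if $w(u)\ge w(v)$, then $\tau(uv^*)\ne0$ exactly when $u=v$. Ordered by degree, the matrix $(\tau(uv^*))$ is triangular and invertible. It remains to prove that $\mathcal B$ spans and that the presentation holds.

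Put $\Gamma=KQ/((\rho_a)_a+R^N)$. By Lemma 2, $\Gamma$ maps onto $\Lambda$ for large $N$.

*Spanning, outside the disc case.* In $\Gamma$ we have $c_aB_a=c_{\bar a}B_{\bar a}$, because one of $a,\bar a$ is not a border loop and the proof of (2) applies to it. We also have $T_a=c_aP_a(1-\lambda_aa)^{-1}$. So any path with an $f$-step is a linear combination of paths of larger degree.

A $g$-path that properly extends $B_a$ has the form $B_aa\cdots$. It is a multiple of $B_{\bar a}a\cdots$, which has the same degree and contains an $f$-step.

Only finitely many paths are nonzero in $\Gamma$. Descending induction on the degree therefore gives:

> $(*)$ Every path $p$ is a linear combination of elements of $\mathcal B$ of degree at least $w(p)$.

Thus $\mathcal B$ spans $\Gamma$ and is independent in its quotient $\Lambda$, so $\Gamma=\Lambda$.

*The disc case.* All arrows are ordinary, so (R1), (R2) and Lemma 2 show directly that $\mathcal B$ spans $\Lambda$. In $\Gamma$ we have
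$$(1-\lambda_DD)D^2\beta=c\,\beta\gamma\beta=cd\,\beta\eta^2=c^2d\,D\beta\eta=c^3d\,D^2\beta .$$
If $c^3d\ne1$, then $1-c^3d-\lambda_DD$ is a unit, so all these terms vanish. Symmetrically, $\gamma D^2=\gamma\beta\gamma=\eta^2\gamma=\eta\gamma D=0$. These are the eight relations (R2). They imply $D^3=c\beta\gamma D$, and hence (R1). So again $\Gamma=\Lambda$. ∎

## 5. Proof of Theorem A

**Part 1** is contained in Proposition 5.

**Part 2.** Modulo $S$, the relations do not involve $b$. This gives the socle equivalence.

If $\operatorname{char}K\ne2$, replace each border loop $D$ by $D'=D-\frac12\lambda_DD^2$. By (R2) this changes no $P_a$, and $D'^2=D^2-\lambda_DD^3=c_DP_D$. By Proposition 5, the new generators define a surjection $\Lambda(0)\to\Lambda(b)$ between algebras of equal dimension.

**Part 3.** Suppose $\Lambda$ is not a disc algebra, and scale $w$ to be integral. For $u,v\in\mathcal B$ write $uv=\sum_{y\in\mathcal B}k_{uv}^y\,y$. By $(*)$, the structure constants
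$$z^{\,w(y)-w(u)-w(v)}\,k_{uv}^y$$
are polynomials in $z$. They define algebras $\Lambda_z$ for $z\in K$, with $\Lambda_z\cong\Lambda$ when $z\neq0$.

The algebra at $z=0$ is generated by the vertices and arrows. Every $T_a$ vanishes in it, since $w(T_a)<w(P_a)$. So it is a quotient of the special biserial algebra $KQ/((T_a)_a+R^N)$ for large $N$. By (E2), $\Lambda$ is tame.

For a disc algebra, $\Lambda(0)$ is tame by (E3) and the rescaling (4) in §7. Every nonprojective indecomposable $\Lambda$-module is a module over $\Lambda/S=\Lambda(0)/S$, so $\Lambda$ is tame too.

**Part 4.** Consider the projective bimodules
$$M_0=\bigoplus_i\Lambda e_i\otimes e_i\Lambda,\quad M_1=\bigoplus_a\Lambda e_{s(a)}\otimes e_{t(a)}\Lambda,\quad M_2=\bigoplus_a\Lambda e_{t(a)}\otimes e_{s(a)}\Lambda .$$
Write $x\otimes_ay$ for a tensor in the summand indexed by $a$. There is a standard exact sequence
$$I/I^2\longrightarrow M_1\longrightarrow M_0\longrightarrow\Lambda\longrightarrow0, \tag{3}$$
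whose first map is induced by $a_1\cdots a_r\mapsto\sum_k a_1\cdots a_{k-1}\otimes_{a_k}a_{k+1}\cdots a_r$. It comes from tensoring the standard bimodule resolution of $KQ$ with $\Lambda$ on both sides, so $I$ need not be admissible.

By Proposition 5 the $\rho_a$ generate $I/I^2$, since $I^2$ contains a power of $R$. Let $W(p)$ be the coefficient of the path $p$ in
$$\sum_aa\rho_a=\sum_a\bigl(aT_a-c_aB_a-\lambda_aa^4\bigr).$$
This sum is invariant under rotation of paths. By (3), the sequence $M_2\xrightarrow{\partial}M_1\to M_0\to\Lambda\to0$ is exact, where
$$\partial(x\otimes_ay)=\sum_{u,a',v}W(aua'v)\;xu\otimes_{a'}vy .$$
Here $u,v$ run over paths and $a'$ over arrows.

Since $\tau$ is symmetrizing, the pairing
$$\langle x\otimes_ay,\;x'\otimes_{a'}y'\rangle=\delta_{aa'}\,\tau(yx')\,\tau(y'x)$$
identifies $M_2$ with the $K$-dual bimodule $M_1^*$. For $n=x\otimes_ay$ and $n'=x'\otimes_{a'}y'$ in $M_2$ we have
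$$\langle\partial n,n'\rangle=\sum_{u,v}W(aua'v)\,\tau(vyx')\,\tau(y'xu)=\langle\partial n',n\rangle,$$
because $W(aua'v)=W(a'vau)$. Hence $\ker\partial=(\operatorname{im}\partial)^\perp\cong(\operatorname{coker}\partial)^*$.

Now dualize $0\to\operatorname{coker}\partial\to M_0\to\Lambda\to0$, and use $\Lambda^*\cong\Lambda$ and $M_0^*\cong M_0$. Splicing gives an exact sequence of bimodules
$$0\to\Lambda\to M_0\to M_2\to M_1\to M_0\to\Lambda\to0 .$$
The bimodule $\Lambda$ is indecomposable and not projective, so $\Omega^4_{\Lambda^e}\Lambda\cong\Lambda$.

A smaller period would force $\Omega^2L\cong L$ for every simple module $L$. Take $L$ at $i=s(D)$, and put $j=t(\bar D)$. Neither $D$ nor $\bar D$ is virtual, so $\Omega L$ has projective cover $e_i\Lambda\oplus e_j\Lambda$. Thus $\dim\Omega^2L=\dim e_j\Lambda+1>1$, and the period is exactly 4. ∎

## 6. Proof of Theorem B

By hypothesis $\Lambda(0)$ is self-injective, so Lemmas 2 and 3 show that its socle is $S$. Identify $A/\operatorname{soc}A$ with $\Lambda(0)/S$, and lift the idempotents and arrows to $A$. Since $A$ is symmetric, $e_i(\operatorname{soc}A)e_j$ has dimension $\delta_{ij}$. Put $\mathfrak r=\operatorname{rad}A$.

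The elements $r_a=T_a-c_aP_a$ of $A$ lie in $\operatorname{soc}A$. So they are killed by $\mathfrak r$, and they vanish unless $a$ is a loop. Consequently (2) holds in $A$ and defines elements $\omega_i\in\operatorname{soc}A$. For ordinary $a$ we have $T_a\mathfrak r+\mathfrak rT_a\subseteq\operatorname{soc}A$. Therefore:

> $(**)$ A path of length at least 4 that contains $T_a$ with $a$ ordinary vanishes in $A$.

*The relations (R2) hold in $A$.* A path $T_au$ or $uT_a$ from (R2) lies in $\operatorname{soc}A$, so it vanishes unless it is closed. If it is closed, then $u=\bar a$ is parallel to $a$, and the path equals $c_aP_a\bar a$ or $c_a\bar aP_a$. These vanish by Lemma 1(c) and $(**)$.

*The $\omega_i$ span $\operatorname{soc}A$.* Let $a$ be ordinary. In $\Lambda(0)$ we have $T_aa\ne0$, so $T_a\notin S$. Hence in $A$ we have $T_a\notin\operatorname{soc}A$, so $T_a\mathfrak r\ne0$ and $\mathfrak rT_a\ne0$. By (R2), this means that $\omega_{t(a)}$ and $\omega_{s(a)}$ are nonzero. By Lemma 1(b), every vertex is an endpoint of an ordinary arrow. So the $\omega_i$ span the socle, and the lifted vertices and arrows generate $A$.

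*Removing $r_\eta$ for a loop $\eta$ that is not a border loop.* Let $(\eta\,\gamma\,\beta)$ be its $f$-orbit. The arrows $\beta,\gamma$ are ordinary, and $r_\eta=z\,\gamma T_\gamma$ for some $z\in K$. Replace $\beta$ by $\beta-zT_\gamma$. This makes $r_\eta=\gamma\beta-c_\eta\eta^{q_\eta-1}$ zero.

By $(**)$, the substitution changes no path of length at least 3. It changes paths of length 2 only by socle elements, and it changes no virtual arrow. So (R2) and the conditions $r_a\in\operatorname{soc}A$ persist. For any other such loop $\eta'$, the element $r_{\eta'}$ is unchanged, since it involves only the $f$-orbit of $\eta'$.

After these substitutions, $r_a=0$ except at border loops. There $r_D=b_DP_DD$ for some $b_D\in K$. We obtain a surjection $\Lambda(b)\to A$. It is an isomorphism because
$$\dim\Lambda(b)=\dim(\Lambda(0)/S)+|Q_0|=\dim A. \qquad∎$$

## 7. Proof of Theorem C

### The trivial deformations

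In any characteristic, substitute $uD$, $cu\eta$, $c^{-1}u^2\gamma$ for $D$, $\eta$, $\gamma$ in (1), where $u\in K^*$. The relations $\rho_a$ become
$$D^2=\beta\gamma+b'D^3,\quad\beta\eta=D\beta,\quad\eta\gamma=\gamma D,\quad\gamma\beta=c^td\,u^{t-3}\eta^{t-1}, \tag{4}$$
with $b'=ub/c$. For $t\ge4$ we can choose $u$ so that the last coefficient is 1.

The algebra $Q(2\mathcal B)_3^t(b')$ is defined by these relations together with $D^4=\eta^{t+1}=\gamma D^2=D^2\beta=0$. The added relations hold in $\Lambda$, and with (4) they make all long paths vanish. By Proposition 5, this identifies the two families in the statement.

Now let $\operatorname{char}K=2$ and let $t$ be even. In (1), put $z=b/c^2$, $\beta'=\beta+z\beta\eta$ and $\eta'=\eta+z\eta^2$. Then
$$c\beta'\gamma=D^2,\qquad \gamma\beta'=d\eta^{t-1}(1+z\eta)=d\eta'^{\,t-1}.$$
By (R2), the other two relations are unchanged. So $\Lambda(b)\cong\Lambda(0)$ by Proposition 5.

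### The converse

Suppose $\Lambda$ has a second presentation as a weighted surface algebra, whose data we mark with primes. After an inner automorphism, the two presentations have the same vertex idempotents. Let $\varphi$ be the trace of Lemma 3 for the second presentation. Then $\varphi(\omega_i)\ne0$, since $\omega_i$ and $\omega_i'$ both span $\operatorname{soc}e_i\Lambda$. In characteristic 2,
$$\varphi\bigl((x+y)^2\bigr)=\varphi(x^2)+\varphi(y^2). \tag{5}$$
Fix a border loop $D$ with $b_D\ne0$.

**Case 1: $q_D\ge4$, and neither presentation has type $(2,3,5)$.**

*We have $\varphi(D^2)\ne0$.* The closing step of the closed path $P_D$ is an $f$-step $T_a$. If $q_D=4$, a rotation of $P_D$ is the closed path $T_a\bar a$, which vanishes by Lemma 1(c) and (R2). If $q_D\ge5$, a rotation lies in $JT_aJ$, so it is a multiple of some $\omega_j$. It vanishes because $\tau(P_D)=0$. In both cases $\varphi(P_D)=0$, so
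$$\varphi(D^2)=b_D\varphi(P_DD)\ne0 .$$

*A loop from the second presentation.* Put $e=e_{s(D)}$. Since $eJe\not\subseteq J^2$, the quiver $Q'$ has a non-virtual loop $x$ at this vertex. The table and Lemma 3, applied with zero border function, give
$$\varphi(x^2)=0 .$$
By Lemma 1(b) and (R2) we have $x^2\bar x=0$, whether or not $x$ is a border loop. Hence $x^2\Lambda(1-e)=0$.

*Comparison.* Put $X=D$, $Y=gD\cdots g^{n_D-1}D$ and $m=m_D$. Then $x^2Y=0$. By Proposition 5, $e\Lambda e$ has as a basis the alternating words in $X,Y$ of length at most $2m$, with $(XY)^m=(YX)^m$. Longer alternating words vanish. We have $X^2Y=0$ by (R2), and $Y^2\in S$ by Lemma 2. If $m=1$, then $Y$ has at least three arrows, so $Y^2=0$.

Write $x=\sum_vx_vv$ in this basis. There is no constant term, and $x_X\ne0$ because $x\notin J^2$. Only alternating words contribute to $x^2Y=0$.

If $m\ge2$, the coefficient of $YXY$ gives $x_Yx_X=0$, so $x_Y=0$. For $1\le k<m$, the coefficient of $(XY)^{k+1}$ gives
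$$\sum_{j=1}^kx_{(XY)^{k-j}X}\bigl(x_{(XY)^j}+x_{(YX)^j}\bigr)=0 .$$
By induction, $x_{(XY)^k}=x_{(YX)^k}$ for $k<m$.

By (5), $\varphi(x^2)=\sum_vx_v^2\varphi(v^2)$. For $k<m$, the contributions of $(XY)^k$ and $(YX)^k$ cancel, since $\varphi$ is a trace. The socle word and the odd words of length at least 3 have square zero, and $x_Y^2Y^2=0$. Therefore
$$0=\varphi(x^2)=x_X^2\,\varphi(D^2)\ne0,$$
a contradiction.

**Case 2: one of the presentations has type $(2,3,5)$.**

Both quivers have ten arrows, so both have a border loop and Proposition 5 applies to both. The algebra has dimension 38 and an indecomposable projective module of dimension $5=2+3$. So Lemma 1(a) applies to the other presentation. Its $g$-orbits have sizes $2,3,5$, and $4+9+5q_\mu=38$ shows that it also has type $(2,3,5)$.

The quiver of non-virtual arrows has no nontrivial automorphism, so each of its primed arrows is parallel to its namesake. The basis $\mathcal B$ shows that, up to nonzero scalars, $\alpha',\beta',\nu',\delta'$ equal $\alpha,\beta,\nu,\delta$, and
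$$\kappa'=\kappa(1+yD),\qquad\mu'=(1+zD)\mu,\qquad D'\in D+KD^2+KD^3$$
for some $y,z\in K$.

The product $\kappa'\mu'=c_\varepsilon\alpha\beta+(y+z)\kappa D\mu$ must be a multiple of $\alpha\beta$, so $y+z=0$. Hence
$$\mu'\nu'\delta'\kappa'=(1+zD)P_D(1+yD)=P_D .$$
In characteristic 2 we have $D'^2=D^2$. The relation for $D'$ now gives $D^2\in KP_D$, contradicting $b_D\ne0$.

**Case 3: $q_D=3$.**

Now $\Lambda$ has the form (1). On the two-vertex quiver, $\dim e_1\Lambda e_2=\dim e_2\Lambda e_1=2m_D$ and $\dim\Lambda=9m_D+m_\eta$. So the second presentation also has the form (1), with the same $t$.

Suppose $t$ is odd. The table shows that $\varphi(u^2)=0$ for every $u\in\mathcal B'$. By (5), $\varphi$ vanishes on all squares. But for $x=D+\sqrt{cd}\,\eta^{(t-1)/2}$ we get
$$\varphi(x^2)=\varphi(D^2)+c\,\varphi(\gamma\beta)=b\,\varphi(\beta\gamma D)\ne0 .$$
Hence $t$ is even. ∎

**Remark.** In type $(2,3,5)$ the path $\nu\delta\kappa\mu$ is nonzero, by Lemma 3. This is the product $\omega\beta$ that the proof of [B, Proposition 6.2] takes to be zero. Case 2 supplies the argument needed for this algebra.
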